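# Invariant states of finitely presented lattice-ordered groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the automorphism-invariant states of finitely presented unital Abelian lattice-ordered groups. For free MV-algebras this settles a problem posed by Panti in 2004. If $n\ge2$, the ergodic invariant measures on $[0,1]^n$ are Lebesgue measure, the uniform measures on finite orbits and, when $n\ge3$, the surface measure of the boundary. We also answer Panti's questions on the orbits of rational points and on finite generation of the automorphism group. The main tool is a Urysohn Lemma with denominators, which we use to build automorphisms supported near a given segment.

## 1. Introduction

Let $\Xi_n$ be the group of those homeomorphisms of $[0,1]^n$ which, together with their inverses, are piecewise affine with integer coefficients. By McNaughton's Theorem, $\Xi_n$ is the automorphism group of the free $n$-generated MV-algebra, that is, the group of invertible substitutions of Łukasiewicz logic in $n$ variables [4, 10]. The states of that algebra are the integrals against Borel probability measures on the cube [7, 13]. An invariant measure is therefore a way of averaging truth values that does not depend on the choice of free generators.

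Lebesgue measure is invariant. So is the uniform measure on a finite orbit, and finite orbits abound because automorphisms preserve the denominators of rational points. At the end of [11], Panti left open the following problem: *are these the only ergodic invariant measures?* He later proved the following partial result, which is the strongest we know of.

**Theorem 1.1** (Panti [13]). *Let $n\ge2$. A $\Xi_n$-invariant probability measure that vanishes on every rational polyhedron of dimension less than $n$ is Lebesgue measure.*

The theorem is silent about the union of the lower-dimensional rational polyhedra, which is a dense invariant set. To see that different things can happen there, consider the square. On its boundary $\Xi_2$ acts through a group of order eight, so the boundary carries a continuum of mutually singular, non-atomic invariant measures. By contrast, we shall see that every non-atomic invariant measure vanishes on each rational segment inside the square, and on each edge of the three-dimensional cube. The boundary of that cube does carry such a measure, its area. Its invariance is elementary, and the problem is to show that nothing else occurs.

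Our approach has a point of contact with the duality of Abbadini, Marra and Spada [1]. They regard the group of values available at a point, recorded by its *denominator*, as part of the geometry of the spectrum. Irrational points receive denominator $0$. Their Urysohn Lemma says that denominators are the only obstruction to constructing a function with prescribed values and prescribed range. We use an elementary piecewise-affine analogue of this principle to construct automorphisms. A Urysohn function of the coordinates transverse to a line defines a shear, which slides the line along itself. The possible displacements are the values available in the transverse direction, so they can be arbitrarily small exactly when the transverse denominator is $0$. A commutator of two shears has compact support, and can be transplanted into any polyhedron.

The method applies to every finitely presented unital Abelian lattice-ordered group (*$\ell$-group*, for short). The spectrum of such a group is a rational polyhedron, and we divide it canonically into finitely many *strata*. Our main result, Theorem 7.1, says that an ergodic invariant measure is either uniform on a finite orbit, or the normalised volume of an orbit of strata of dimension at least two. In particular, at most one ergodic invariant state is faithful. This complements the constructions of invariant states by Marra and Mundici [8] and Mundici [9].

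For the cube we list the finite orbits as well (Theorem 7.2). Panti's problem has a positive answer for $n=2$, and for $n\ge3$ the surface measure is the single exception. We deduce a de Finetti theorem for countably many variables (Corollary 7.3).

The same automorphisms answer two further questions about $\Xi_n$ from [12, Section 5]. The first is whether a rational point can be carried to any other point with the same denominator. For $n\ge2$ this is so in the interior of the cube, and for $n\ge3$ it is so on the boundary. In fact, we classify the orbits of all points (Theorem 6.5). The second is whether $\Xi_n$ is finitely generated. It is not, for any $n\ge2$ (Theorem 6.6). We do not address the companion question in [12] on the finite generation of automorphism groups of free cancellative hoops.

The proof is organised as follows. Section 2 contains the Urysohn Lemma, and Section 3 turns it into compactly supported homeomorphisms. Section 4 introduces the strata, along which these homeomorphisms can be used. Section 5 shows that they force an invariant measure to be a volume on the points of denominator zero. Section 6 deals with orbits, and Section 7 assembles the results.

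## 2. Denominators, and a Urysohn Lemma for $\mathbb Z$-maps

An affine map is *integral* if its coefficients, constant terms included, are integers. A *polyhedral set* is a finite union of subsets of $\mathbb R^N$, each defined by finitely many inequalities $a\ge0$ with $a$ integral affine. A *rational polyhedron* is a compact polyhedral set. All triangulations have rational vertices, and $\sigma^\circ$ is the relative interior of a simplex $\sigma$. We use the maximum norm, and write $r^+=\max(r,0)$.

A *$\mathbb Z$-map* on a polyhedral set is a continuous map that agrees at each point with one of finitely many integral affine maps. Its domain is then a finite union of convex polyhedral sets on each of which it is integral affine. A *$\mathbb Z$-homeomorphism* is a bijective $\mathbb Z$-map whose inverse is a $\mathbb Z$-map. We write $\operatorname{Aut}P$ for the countable group of $\mathbb Z$-homeomorphisms of a rational polyhedron $P$. Thus $\Xi_n=\operatorname{Aut}[0,1]^n$.

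Up to isomorphism, the finitely presented unital Abelian $\ell$-groups are the groups $\nabla(P)$ of $\mathbb Z$-maps $P\to\mathbb R$, and the finitely presented MV-algebras are their unit intervals. Automorphisms of $\nabla(P)$ correspond to elements of $\operatorname{Aut}P$, and states correspond to Borel probability measures on $P$; see [10]. Faithful states correspond to measures with full support. We use these facts only to translate our results.

**Definition 2.1.** For $x\in\mathbb R^N$ set $A_x=\mathbb Z+\mathbb Zx_1+\dots+\mathbb Zx_N$. If $x\in\mathbb Q^N$, then $A_x=\frac1d\mathbb Z$ for a unique integer $d\geq 1$, and we set $\operatorname{den}x=d$. Otherwise $A_x$ is dense in $\mathbb R$; we call $x$ *irrational* and, following [1], set $\operatorname{den}x=0$.

The group $A_x$ is the set of values of real $\mathbb Z$-maps at $x$. Hence $\mathbb Z$-homeomorphisms preserve denominators. A bounded set contains only finitely many points of each non-zero denominator, so rational points have finite orbits.

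**Remark 2.2.** On a rational $k$-simplex, let $\lambda_k$ be Lebesgue measure, normalised so that the lattice of integer vectors parallel to the simplex has covolume $1$. This defines a measure $\lambda_k$ on every rational polyhedron of dimension at most $k$; compare [9]. If a $\mathbb Z$-homeomorphism is affine on a simplex, its linear part is an isomorphism of the corresponding lattices. Therefore $\mathbb Z$-homeomorphisms preserve $\lambda_k$.

The Urysohn Lemma of [1] produces continuous functions. We need piecewise-affine ones, but only at a single point, where a familiar truncation suffices.

**Lemma 2.3.** *Let $y\in\mathbb R^N$, let $0<\ell\in A_y$, and let $a$ be an integral affine function with $a(y)=\ell$. For every $\delta>0$ there is a $\mathbb Z$-map $f\colon\mathbb R^N\to[0,\ell+\delta]$ that agrees with $a$ near $y$ and vanishes outside $V=\{z:\|z-y\|<\delta\}$.*

*Proof.* Choose a closed box $B$ with rational vertices and an open set $B'$ such that $y\in\operatorname{int}B$, $B\subseteq B'\subseteq V$, and $0<a<\ell+\delta$ on $B'$. Write $B=\bigcap_j\{b_j\le0\}$, with one integral affine function $b_j$ for each facet, and set $b=\sum_jb_j^+$. Then $b$ vanishes on $B$, and $b\ge\operatorname{dist}(\cdot,B)$. Since $a$ is affine, there is a positive integer $K$ with $a\le Kb$ outside $B'$. Take $f=(a-Kb)^+$. ∎

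## 3. Exchanging two points

The next lemma is the basic construction of the paper. It is modelled on a fact known from Houghton's groups [5]: two shifts of a discrete tripod that run into a common ray have a transposition as their commutator.

**Lemma 3.1.** *Let $N\ge1$, and let $y$, $a$ and $\ell$ be as in Lemma 2.3. Let $s\in\mathbb Q$ and $s<t_0<s+\ell$. Let $W\subseteq\mathbb R\times\mathbb R^N$ be an open neighbourhood of $[s,s+2\ell]\times\{y\}$. There is a $\mathbb Z$-homeomorphism $g$ of $\mathbb R\times\mathbb R^N$ with the following properties.*

1. *$g$ changes only the first two coordinates, and is the identity outside a compact subset of $W$.*
2. *For all $(t,z)$ near $(t_0,y)$, $g$ exchanges $(t,z)$ and $(t+a(z),z)$.*

*Proof.* Fix a positive integer $q$ with $qs\in\mathbb Z$. Let $\delta>0$ satisfy $t_0-\ell<s-2\delta$, and take $f$ and $V$ from Lemma 2.3. Define $\mathbb Z$-homeomorphisms
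$$\alpha(t,z)=(t+f(z),z),\qquad \beta(t,z)=\bigl(t,\;z+q(s-t)^+e_1\bigr),\qquad \gamma=\beta\alpha\beta^{-1},$$
and set
$$g=\alpha\gamma\alpha^{-1}\gamma^{-1}.$$
All these maps change only $t$ and $z_1$.

Consider the straight tube $T=\mathbb R\times V$ and the bent tube $T'=\beta[T]$. The following facts are immediate.

- (a) $\alpha$ preserves $T$ and is the identity outside it. The same holds for $\gamma$ and $T'$.
- (b) Each of $\alpha^{-1}$ and $\gamma^{-1}$ lowers $t$ by an amount in $[0,\ell+\delta]$.
- (c) $\alpha=\gamma$ on $\{t\ge s\}$.
- (d) $T\cap T'$ has no point with $t\le s-2\delta$.

Let $w=(t,z)$. We claim that $gw=w$ in each of four cases.

*Case $w\notin T\cup T'$.* This follows from (a).

*Case $t\ge s+2\ell+2\delta$.* By (b), both $\alpha^{-1}w$ and $\alpha^{-2}w$ lie in $\{t\ge s\}$. By (c), $\gamma^{-1}w=\alpha^{-1}w$ and $\gamma\alpha^{-2}w=\alpha^{-1}w$. Hence $gw=w$.

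*Case $t\le s-2\delta$ and $w\in T'$.* By (b) and (d), $\alpha$ fixes both $w$ and $\gamma^{-1}w$. Hence $gw=w$.

*Case $t\le s-2\delta$ and $w\in T$.* Likewise, $\gamma$ fixes both $w$ and $\alpha^{-1}w$. Hence $gw=w$.

Every remaining point is within $(2q+1)\delta$ of $[s,s+2\ell]\times\{y\}$. Taking $\delta$ small, we obtain 1.

Now let $w=(t,z)$ be so close to $(t_0,y)$ that $z\in V$, $f(z)=a(z)$, $t\ge s$ and $t-a(z)\le s-2\delta$. By (d), the point $\gamma^{-1}w=\beta(t-a(z),z)$ of $T'$ is fixed by $\alpha$. Therefore $gw=\alpha w$. By (c), $\gamma^{-1}\alpha w=w$, and by (d) the point $\alpha^{-1}w$ of $T$ is fixed by $\gamma$. Therefore $g\alpha w=\alpha\gamma\alpha^{-1}w=w$. This proves 2. ∎

## 4. The arithmetic strata of a polyhedron

From now on $P$ is a rational polyhedron with a fixed triangulation. Lemma 3.1 can be used wherever $P$ locally splits off a factor $\mathbb R^2$. To keep track of such places we adapt to $\mathbb Z$-maps the intrinsic stratification of piecewise-linear topology [2].

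For a point $x$ of a polyhedral set $X$, the *tangent cone* $T_xX$ consists of $x$ and the rays from $x$ that have an initial segment in $X$. It is obtained by keeping the convex pieces of $X$ that contain $x$, and discarding those of their inequalities that are strict at $x$. Thus it is a polyhedral set, even if $x$ is irrational, and it coincides with $X$ near $x$.

A $\mathbb Z$-homeomorphism $h\colon X\to Y$ induces a $\mathbb Z$-homeomorphism $T_xX\to T_{h(x)}Y$, obtained by extending the affine pieces of $h$ at $x$ along rays.

**Definition 4.1.** The *rank* $\rho(x)$ of $x\in P$ is the largest $k$ such that $T_xP$ is $\mathbb Z$-homeomorphic to $\mathbb R^k\times C$ for some polyhedral set $C$. A *$k$-stratum* is a connected component of $\{\rho=k\}$.

Automorphisms preserve rank, and hence permute the strata. The cone $T_xP$ is the same for all $x$ in an open simplex $\sigma^\circ$. So there are finitely many strata, and each is a union of open simplices.

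A polyhedral set that is invariant under translation by a $j$-dimensional rational subspace becomes a product $\mathbb R^j\times C$ after a change of coordinates in $\mathrm{GL}_N(\mathbb Z)$. In particular, $\rho\ge\dim\sigma$ on $\sigma^\circ$.

**Definition 4.2.** A *chart* for a $k$-stratum $M$ consists of an open set $O\subseteq P$, a polyhedral set $X$ containing $O$ as an open subset, a $\mathbb Z$-homeomorphism $\theta\colon X\to\mathbb R^k\times C$, and a rational point $c\in C$, such that
$$\theta[O\cap M]=\theta[O]\cap(\mathbb R^k\times\{c\}).$$
We write this set as $U\times\{c\}$, and identify $O\cap M$ with the open set $U\subseteq\mathbb R^k$.

A chart remains a chart if we shrink $O$, or compose $\theta$ with an element of $\mathrm{GL}_k(\mathbb Z)$.

**Lemma 4.3.** *If $\sigma^\circ$ lies in the $k$-stratum $M$, then the open star $O$ of $\sigma$ is the domain of a chart for $M$, and $\rho>k$ on $O\setminus M$. In particular, $M$ is a $k$-manifold.*

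*Proof.* Let $x\in\sigma^\circ$. The open star is open in $P$. It is also open in $T_xP$, where it is defined by positivity of the barycentric coordinates at the vertices of $\sigma$.

Choose a $\mathbb Z$-homeomorphism $\theta\colon T_xP\to\mathbb R^k\times C$, and let $c$ be the second component of $\theta(x)$. Passing to tangent cones, we may assume that $C=T_cC$, and that all hyperplanes used to define $C$ contain $c$.

For $c'\in C$ let $L(c')$ be the intersection of those hyperplanes that contain $c'$, or the whole space if there are none. This is a rational affine subspace containing $c$ and $c'$. The cone $T_{c'}C$ is invariant under translations parallel to $L(c')$, so it splits off a factor $\mathbb R$ unless $L(c')$ is a point. By the maximality of $k$ we have $L(c)=\{c\}$. Hence $c$ is rational.

Let $x'\in O$, and let $c'$ be the second component of $\theta(x')$. Then $T_{x'}P$ is $\mathbb Z$-homeomorphic to $\mathbb R^k\times T_{c'}C$. If $c'=c$, this gives $\rho(x')=\rho(x)=k$. If $c'\ne c$, it gives $\rho(x')>k$. Finally, $O\cap\{\rho=k\}$ is a union of open simplices whose closures contain $\sigma^\circ$. It is therefore connected, and equals $O\cap M$. ∎

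It follows that $P_1=\{\rho\le1\}$ is a closed invariant subcomplex of dimension at most $1$.

**Lemma 4.4.** *An automorphism that fixes the vertices of $P_1$ fixes $P_1$ pointwise. Hence $\operatorname{Aut}P$ acts on $P_1$ through a finite group.*

*Proof.* Such an automorphism maps each edge of $P_1$ increasingly onto itself. It permutes the finitely many points of the edge that have a given non-zero denominator, and so fixes them. These points are dense. For the second assertion, recall that vertices have finite orbits. ∎

The other strata behave very differently. We say that an automorphism is *supported in $O$* if it is the identity outside a compact subset of $O$.

**Proposition 4.5.** *Consider a chart for a $k$-stratum with $k\ge2$. Let $t\in U$, let $y=(t_2,\dots,t_k,c)$, and let $a$ be an integral affine function with $\ell=a(y)>0$.*

1. *Suppose that $U$ contains a closed segment of length $2\ell$ through $t$ and $t+\ell e_1$. Then some automorphism of $P$ supported in $O$ exchanges these two points, and agrees on a neighbourhood of $t$ in $U$ with*
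$$t'\longmapsto t'+a(t'_2,\dots,t'_k,c)\,e_1.$$
2. *Suppose that $\operatorname{den}y=0$ and that $U$ contains the segment from $t$ to $t+\ell e_1$. Then these two points lie in the same orbit.*

*The same holds in the other coordinate directions.*

*Proof.* 1. Since $U$ is open, we may shift the segment slightly so that it is $[s,s+2\ell]\times\{y\}$, with $s$ rational and $s<t_1<s+\ell$. Choose an open neighbourhood $W$ of it in the ambient space with $W\cap(\mathbb R^k\times C)\subseteq\theta[O]$. Take $g$ from Lemma 3.1. As $k\ge2$, the map $g$ preserves $\mathbb R^k\times C$. Extend $\theta^{-1}g\theta$ from $O$ to $P$ by the identity. The extension and its inverse are continuous and have finitely many integral affine pieces.

2. The group $A_y$ is dense, so $\ell$ is a sum of arbitrarily small positive elements of $A_y$. Apply 1 to each summand in turn. ∎

## 5. Invariant measures at the points of denominator zero

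We first work in one chart.

**Lemma 5.1.** *Consider a chart for a $k$-stratum, with $k\ge2$ and $U$ an open box. Let $\mu$ be a finite Borel measure on $P$, invariant under all automorphisms supported in $O$. Then the restriction of $\mu$ to $U\setminus\mathbb Q^k$ is a multiple of Lebesgue measure.*

*Proof.* Write $U=I\times U'$, with $I$ an interval. Disintegrate the restriction of $\mu$ to $U$ over $U'$ as $\int\mu_y\,d\nu(y)$, where the $\mu_y$ are probability measures on $I$.

For an integral affine function $a$ on $\mathbb R^{k-1}$, consider the open set
$$D_a=\{(t,y)\in U: a(y)>0\text{ and }t+2a(y)\in I\}.$$
By Proposition 4.5(1), the injective map $(t,y)\mapsto(t+a(y),y)$ agrees locally on $D_a$ with automorphisms supported in $O$. Countably many of these neighbourhoods cover $D_a$. Hence the map preserves the measure of every Borel subset of $D_a$.

There are countably many functions $a$, and disintegrations are unique. So for $\nu$-almost every $y$ the following holds: for every $a$ with $a(y)>0$, translation by $a(y)$ preserves the $\mu_y$-measure of the Borel subsets of $\{t\in I:t+2a(y)\in I\}$.

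Let such a $y$ be irrational, and let $\varphi$ be smooth with compact support in $I$. For all sufficiently small positive $\ell\in A_y$ we have
$$\int\frac{\varphi(t+\ell)-\varphi(t)}{\ell}\,d\mu_y(t)=0.$$
Since $A_y$ is dense we may let $\ell\to0$, obtaining $\int\varphi'\,d\mu_y=0$. Thus $\mu_y$ is normalised Lebesgue measure on $I$.

The same argument applies in each direction. Let $U_i$ be the set of points of $U$ having an irrational coordinate other than the $i$-th. We have shown that
$$\mu\bigl(U_i\cap\{t_i\in\mathbb Q\}\bigr)=0\qquad\text{and}\qquad\partial_i\bigl(\mu|_{U_i}\bigr)=0,$$
the second equality being one of distributions on $U$.

An irrational point whose $i$-th coordinate is rational belongs to $U_i$. By the first equality, the restriction $\mu'$ of $\mu$ to $U\setminus\mathbb Q^k$ is therefore carried by the points all of whose coordinates are irrational. As $k\ge2$, such points belong to every $U_i$. Hence $\mu'=\mu|_{U_i}$ for every $i$. By the second equality all partial derivatives of $\mu'$ vanish, so $\mu'$ is a multiple of Lebesgue measure. ∎

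Because the lemma is local, it also applies to several points at once.

**Theorem 5.2.** *Let $m\ge1$, and let $\mu$ be a finite Borel measure on $P^m$, invariant under the diagonal action of $\operatorname{Aut}P$. Let $M_1,\dots,M_m$ be strata of dimensions $k_1,\dots,k_m\ge2$. On the set of tuples of pairwise distinct irrational points in $M_1\times\dots\times M_m$, the measure $\mu$ is a constant multiple of $\lambda_{k_1}\otimes\dots\otimes\lambda_{k_m}$.*

*Proof.* Given distinct points $x_j\in M_j$, choose charts about them with pairwise disjoint domains $O_j$ and with each $U_j$ a box. By Remark 2.2, Lebesgue measure on $U_j$ is $\lambda_{k_j}$.

Let $E_j$ be Borel sets of irrational points of $U_j$. An automorphism supported in $O_i$ fixes $E_j$ pointwise for $j\ne i$. So Lemma 5.1 applies to $\mu(E_1\times\dots\times E_m)$ as a function of each $E_i$ separately. It follows that this quantity equals $\kappa\prod_j\lambda_{k_j}(E_j)$ for a constant $\kappa$.

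Thus $\kappa$ is locally constant on the space of tuples of distinct points in $M_1\times\dots\times M_m$. That space is obtained from a connected manifold by removing finitely many closed submanifolds of codimension at least $2$, and so is connected. Hence $\kappa$ is constant. ∎

Only the case $m=1$ is needed below. The general case shows, for example, that for $n\ge2$ every ergodic self-joining of Lebesgue measure under $\Xi_n$, of any finite order, is a product of diagonal measures.

## 6. The orbits of the automorphism group

**Proposition 6.1.** *In a stratum $M$ of dimension at least $2$, the orbit of every irrational point is dense.*

*Proof.* Let $t$ be an irrational point of a chart in which $U$ is a box, say with $t_1\notin\mathbb Q$. By Proposition 4.5(2), for $i\ne1$ we may replace $t_i$ by any element of $t_i+\mathbb Z+\mathbb Zt_1$ that keeps the point in $U$. The irrational elements of this coset are dense, because $t_i+jt_1$ is rational for at most one integer $j$. We can thus bring $t_2,\dots,t_k$ close to any prescribed values, with $t_2$ irrational. We can then do the same for $t_1$.

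So an orbit of irrational points is dense in every such box that it meets. Its closure is therefore open and closed in $M$. ∎

For rational points we need a standard sieve estimate.

**Lemma 6.2.** *Let $d$ be sufficiently large, let $m$ be a positive divisor of $d$, and let $w,g$ be coprime integers. Then $w+jg$ is coprime to $m$ for some integer $j$ with $0\le j\le d^{1/4}$.*

*Proof.* Let $\omega$ be the number of primes dividing $m$. Each of them excludes at most one residue class of $j$. By inclusion and exclusion, at least $2^{-\omega}d^{1/4}-2^{\omega}$ values of $j$ remain. This is positive for large $d$, because $2^\omega$ is at most the number of divisors of $d$, which is $d^{o(1)}$. ∎

**Theorem 6.3.** *Let $M$ be a stratum of dimension $k\ge2$. For all sufficiently large $d$, any two points of $M$ with denominator $d$ lie in the same orbit.*

*Proof.* Consider first a space $\mathbb R^k\times\{c\}$ with $\operatorname{den}c=e>0$. It has points of denominator $d>0$ only if $e$ divides $d$. With $m=d/e$, these points are
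$$(w/d,\,c),\qquad w\in\mathbb Z^k,\quad\gcd(w_1,\dots,w_k,m)=1.\tag{6.1}$$
By Lemma 6.2 with $g=1$, each non-empty open subset contains such points for all large multiples $d$ of $e$. In particular, overlapping charts have the same $e$. So $e$ depends only on $M$, and we may assume that it divides $d$.

Subdivide the triangulation so that the finitely many maps $\theta$ of Lemma 4.3 are affine on the simplices of the respective closed stars. Let $\tau$ be a $k$-simplex of the subdivision with $\tau^\circ\subseteq M$, and let $z\in\tau$.

*Claim.* There is $\varepsilon>0$ such that, for large $d$, all points of $\tau\cap M$ with denominator $d$ and at distance less than $\varepsilon$ from $z$ lie in one orbit.

After a change of coordinates in $\mathrm{GL}_N(\mathbb Z)$, the affine hull of $\tau$ is $\mathbb R^k\times\{c\}$, and $\operatorname{den}c=e$ by the first paragraph. We may also assume that $e_1,\dots,e_k$ point from $z$ into $\tau^\circ$. Indeed, take a primitive vector that does so, complete it to a basis of $\mathbb Z^k$, and add a large multiple of it to the other basis vectors. Now choose $\varepsilon$ so that
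$$p+\xi\in\tau^\circ\quad\text{whenever}\quad p\in\tau,\ \ \|p-z\|<\varepsilon,\ \ 0\ne\xi\in[0,10\varepsilon]^k.\tag{6.2}$$

For a point $p\in\tau\cap M$ of the form (6.1), let $g_i$ be the greatest common divisor of $m$ and the $w_j$ with $j\ne i$. The integral affine functions that are constant in the direction $e_i$ take at $p$ exactly the values in $(g_i/d)\mathbb Z$.

Suppose that $p+2(g_i/d)e_i\in\tau^\circ$. Then we can increase $w_i$ by $g_i$ without leaving the orbit. To see this, use the chart of Lemma 4.3 for the open simplex of the original triangulation that contains $p$. Its domain contains $\tau^\circ\cup\{p\}$, and on $\tau$ it is an integral affine map with integral affine inverse. We may assume that its linear part on $\mathbb R^k$ is the identity, and apply Proposition 4.5(1).

By Lemma 6.2, for large $d$ there is $w^*\in\mathbb Z^k$ with each $w_i^*$ coprime to $m$ and $2\varepsilon<w_i^*/d-z_i<3\varepsilon$. Let $p$ be as in the Claim. We move its numerator $w$ to $w^*$.

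The numbers $g_1$ and $g_2$ are coprime divisors of $m$, so one of them is at most $\sqrt d$. Say it is $g_1$. Since $\gcd(w_1,g_1)=1$, Lemma 6.2 lets us make $w_1$ coprime to $m$ in at most $d^{1/4}$ steps of size $g_1$. This moves $p$ by at most $d^{-1/4}<\varepsilon$. Now $g_i=1$ for all $i\ne1$, and we raise each such $w_i$ to $w_i^*$ by unit steps. After that $g_1=1$, and we raise $w_1$ to $w_1^*$. All these steps are permitted by (6.2). The Claim is proved.

By compactness, finitely many of the neighbourhoods in the Claim cover the connected set $\tau$. Whenever two of them overlap in $\tau$, their intersection contains an open subset of $\tau^\circ$, and hence points of denominator $d$ for large $d$. So for large $d$ the points of $\tau\cap M$ with denominator $d$ lie in one orbit.

The finitely many sets $\tau\cap M$ are closed in the connected space $M$, and cover it. It remains to compare two of them, $\tau\cap M$ and $\tau'\cap M$, that share a point $z$. Take a chart about $z$, and apply the proof of the Claim to a rational $k$-simplex in $U$ having $z$ in its interior. This gives a neighbourhood of $z$ in $M$ whose points of denominator $d$ lie in one orbit. It meets both $\tau^\circ$ and $\tau'^\circ$ in non-empty open sets, which contain such points for large $d$. ∎

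For the cube we can remove the restriction on $d$, and treat irrational points too.

**Lemma 6.4.** *Suppose that a chart has $U=(0,1)^k$, with $k\ge2$. Two points of $U$ that are equivalent under $\mathrm{SL}_k(\mathbb Z)\ltimes\mathbb Z^k$ lie in the same orbit of $\operatorname{Aut}P$.*

*Proof.* Identify $U$ with the set of $k$-tuples of non-zero elements of $\mathbb R/\mathbb Z$. A *move* on a tuple in $(\mathbb R/\mathbb Z)^k$ adds to the $i$-th entry an element of the subgroup $H_i$ generated by the other entries. Elementary matrices generate $\mathrm{SL}_k(\mathbb Z)$, so our two points are joined by moves.

We first show that zero entries can be avoided along the way. A *filling* of a non-zero tuple $x$ is obtained by replacing its zero entries with non-zero elements of the group generated by its entries. Any two fillings of $x$ are joined by moves through fillings. Suppose that $x\ne x'$ differ by a move at $i$. Then $x_j\ne0$ for some $j\ne i$. Replacing all zero entries of $x$ and $x'$ by $x_j$ gives two fillings that differ by a move at $i$. It therefore suffices to treat a single move between two distinct points of $U$. In this case $H_i\ne0$.

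If $H_i$ is infinite, Proposition 4.5(2) applies. If $H_i$ has finite order $m\ge3$, the move is a succession of steps of length $1/m$. Proposition 4.5(1) applies to each of them, because $2/m<1$.

Finally, let $H_i=\{0,h\}$, where $h=\frac12$. All other entries equal $h$, and the move changes an entry $\xi\notin\{0,h\}$ into $\xi+h$. We display the $i$-th entry and one other. If $4\xi\ne0$, use the moves
$$(\xi,h)\to(\xi,\xi+h)\to(2\xi+h,\xi+h)\to(2\xi+h,-\xi)\to(\xi+h,-\xi)\to(\xi+h,h).$$
If $4\xi=0$, then $h=2\xi$ and $\xi+h=-\xi$. In this case use
$$(\xi,h)\to(\xi,\xi)\to(-\xi,\xi)\to(-\xi,h).$$
All entries are non-zero, and at every step the displayed entry that stays fixed has order greater than $2$. So these moves are of the kinds already treated. ∎

The strata of $[0,1]^n$, for $n\ge2$, are its interior and its boundary. Indeed,
$$\theta(x)=\bigl(x_1-x_n,\ \dots,\ x_{n-1}-x_n,\ \min\nolimits_ix_i\bigr)\tag{6.3}$$
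is a $\mathbb Z$-homeomorphism of $[0,\infty)^n$ onto $\mathbb R^{n-1}\times[0,\infty)$. Together with the symmetries of the cube, it shows that every boundary point has rank $n-1$.

For a boundary point $x$, let $\bar x\in\mathbb R^{n-1}$ be obtained by deleting a coordinate equal to $0$ or $1$. Up to permutations and integer translations, $\bar x$ does not depend on the choice.

**Theorem 6.5.**

1. *For $n\ge2$, two interior points of $[0,1]^n$ lie in the same $\Xi_n$-orbit if and only if they are equivalent under $\mathrm{GL}_n(\mathbb Z)\ltimes\mathbb Z^n$.*
2. *For $n\ge3$, two boundary points $x,x'$ lie in the same $\Xi_n$-orbit if and only if $\bar x,\bar x'$ are equivalent under $\mathrm{GL}_{n-1}(\mathbb Z)\ltimes\mathbb Z^{n-1}$.*

*In both cases, two rational points lie in the same orbit if and only if they have the same denominator.*

*Proof.* An automorphism is integral affine, with integral affine inverse, on some $n$-simplex containing a given point $x$. If $x$ is on the boundary, it also maps in this way some $(n-1)$-simplex containing $x$ from a facet into a facet. This proves necessity.

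Sufficiency in 1 follows from Lemma 6.4 and the symmetry $x_1\mapsto1-x_1$. In the same way we obtain sufficiency in 2 for points of open facets. Vertices are permuted transitively by symmetries. It remains to move any other boundary point into an open facet.

By symmetry, we may take this point to be $(y,0)$ with $y\in[0,1)^{n-1}$ and $y_1>0$. Use the chart (6.3) with $O=[0,1)^n$. Its open set $U$ contains $[0,1)^{n-1}$. If $y_i=0$, then $U$ contains $y+[-\eta,1-\eta]e_i$ for small $\eta>0$. By Proposition 4.5(1) we can therefore replace $y_i$ by $\min(y_1,1-y_1)\le\frac12$. Do this for every zero coordinate of $y$.

The last assertion holds because, for $k\ge2$, the group $\mathrm{SL}_k(\mathbb Z)$ is transitive on the elements of order $d$ in $(\mathbb R/\mathbb Z)^k$. ∎

Complete invariants for the orbits of $\mathrm{GL}_k(\mathbb Z)\ltimes\mathbb Z^k$ were given by Cabrer and Mundici [3]. By Theorem 6.5 they also classify these orbits of $\Xi_n$.

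**Theorem 6.6.** *If $\dim P\le1$, then $\operatorname{Aut}P$ is finite. If $\dim P\ge2$, then $\operatorname{Aut}P$ has $(\mathbb Z/2\mathbb Z)^r$ as a quotient for every $r$, and hence is not finitely generated.*

*Proof.* The first assertion is Lemma 4.4. For the second, let $\operatorname{sgn}_d(g)$ be the sign of the permutation that $g$ induces on the points of denominator $d$.

Fix a chart for a stratum of dimension $k\ge2$, and let $d$ be a large multiple of $e=\operatorname{den}c$. By Lemma 6.2 there is a point $t=w/d\in U$, with $w\in\mathbb Z^k$ and $w_2$ coprime to $d/e$, such that $U$ contains the segment $t+[-\frac1{2d},\frac3{2d}]e_1$. Then $\operatorname{den}(t_2,\dots,t_k,c)=d$. So the only points of the segment with denominator in $\{1,\dots,d\}$ are $t$ and $t+\frac1de_1$, and both have denominator $d$.

Delete from $O$ the finitely many other points with denominator in $\{1,\dots,d\}$, and apply Proposition 4.5(1) with $\ell=1/d$. The resulting automorphism $g_d$ has $\operatorname{sgn}_d(g_d)=-1$, and $\operatorname{sgn}_{d'}(g_d)=1$ for $1\le d'<d$. Hence any $r$ of these homomorphisms $\operatorname{sgn}_d$ together map onto $\{\pm1\}^r$. ∎

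## 7. The invariant states

Call a *sheet* of $P$ the union of the images under $\operatorname{Aut}P$ of a stratum of dimension at least $2$. There are finitely many sheets, and they partition $P\setminus P_1$. Recall that an invariant probability measure is *ergodic* if every invariant Borel set has measure $0$ or $1$. Ergodic measures correspond to the extreme points of the set of invariant states, and every invariant state is a mixture of these.

**Theorem 7.1.** *Let $P$ be a rational polyhedron.*

1. *The ergodic $\operatorname{Aut}P$-invariant probability measures are the uniform measures on finite orbits and the normalised volumes of the sheets.*
2. *A point has finite orbit if and only if it is rational or belongs to $P_1$. Every other orbit is dense in its sheet.*
3. *With finitely many exceptions, each finite orbit in a sheet consists of all points of the sheet with a given denominator.*

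*In particular, a finitely presented unital Abelian $\ell$-group has at most one faithful ergodic invariant state.*

*Proof.* Item 2 follows from the preservation of denominators, Lemma 4.4 and Proposition 6.1. Item 3 follows from Theorem 6.3.

For 1, partition $P$ into the following invariant Borel sets: $P_1$, the set of rational points outside $P_1$, and the sets $S^0$ of irrational points of the sheets $S$. An ergodic measure is carried by one of them. On the first set the action is that of a finite group, and the second is a countable union of finite orbits. In both cases the measure is uniform on a single finite orbit.

Let $\mu$ be any invariant probability measure carried by $S^0$, and let $k=\dim S$. By Theorem 5.2, $\mu$ is a multiple of $\lambda_k$ on each stratum in $S$. Automorphisms permute these strata transitively and preserve $\lambda_k$, so the multiples agree. Hence $\mu$ is the normalised volume of $S$. Conversely, that volume is invariant. Being the only invariant probability measure on $S^0$, it is ergodic. Uniform measures on finite orbits are clearly ergodic.

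For the last assertion, if $P$ is finite then at most one orbit is all of $P$. If $P$ is infinite, no finite orbit is dense. A dense sheet contains the interior of every maximal simplex, so there is at most one. ∎

We have not determined the exceptional finite orbits for a general polyhedron. For the cube there are none.

**Theorem 7.2.** *For $n\ge3$, the ergodic $\Xi_n$-invariant probability measures on $[0,1]^n$ are exactly the following.*

1. *Lebesgue measure.*
2. *For each $d\ge2$, the uniform measure on the interior points of denominator $d$.*
3. *The normalised surface measure of the boundary.*
4. *For each $d\ge1$, the uniform measure on the boundary points of denominator $d$.*

*For $n=2$, they are the measures in 1 and 2, and the uniform measures on the orbits of boundary points under the eight symmetries of the square.*

*Proof.* For $n\ge3$ the sheets are the interior and the boundary, and $P_1=\emptyset$. Apply Theorems 7.1 and 6.5. For $n=2$ the only sheet is the interior, and $P_1$ is the boundary. Triangulate the square by a diagonal. An automorphism permutes the four corners as some symmetry of the square does, and by Lemma 4.4 it agrees with that symmetry on the boundary. ∎

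The Lindenbaum algebra of Łukasiewicz logic in countably many variables has spectrum $[0,1]^{\mathbb N}$. Each $\Xi_n$ acts on the first $n$ coordinates.

**Corollary 7.3.** *A probability measure on $[0,1]^{\mathbb N}$ is invariant under every $\Xi_n$ if and only if it is a mixture of product measures $\nu^{\otimes\mathbb N}$, where $\nu$ is one of the following.*

1. *Lebesgue measure on $[0,1]$.*
2. *The uniform measure on $\{0,\frac1d,\dots,\frac{d-1}d,1\}$, for some $d\ge1$.*
3. *The uniform measure on $\{\frac1d,\dots,\frac{d-1}d\}$, for some $d\ge2$.*

*Proof.* These products are invariant, because $\Xi_n$ preserves volume, denominators and the interior of the cube.

Conversely, an invariant measure is invariant under finite permutations of the coordinates. By de Finetti's Theorem [6] it is a mixture of products $\nu^{\otimes\mathbb N}$, which are its conditional measures given the almost sure limit $\nu$ of the empirical distributions. That limit is unaffected by changing finitely many coordinates, and $\bigcup_n\Xi_n$ is countable. So almost every $\nu^{\otimes\mathbb N}$ is invariant. Fix such a $\nu$. Then $\nu^{\otimes3}$ is $\Xi_3$-invariant.

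Suppose that $\nu$ gives positive mass to the irrationals. If it also had a rational atom $r$, then $\nu^{\otimes3}$ would give positive mass to the irrational points of the segment $\{r\}\times\{r\}\times[0,1]$. This contradicts Theorem 5.2. So $\nu^{\otimes3}$ is carried by irrational interior points, and $\nu$ is Lebesgue measure by the same theorem.

Suppose now that $\nu$ is carried by the rationals. Let $r,r'\in(0,1)$ be atoms, and let $s\in(0,1)\cap(\mathbb Z+\mathbb Zr+\mathbb Zr')$. By Theorem 6.5, the points $(r,r',s)$ and $(r,r',r)$ lie in the same orbit. Hence $\nu\{s\}=\nu\{r\}$. Thus the atoms in $(0,1)$ have equal masses and form, together with $0$, a finite subgroup of $\mathbb R/\mathbb Z$. Let $d$ be its order.

By symmetry, $\nu\{0\}=\nu\{1\}$. If this mass is zero we are in case 3, and if $d=1$ we are in case 2. Otherwise, the boundary points $(\frac1d,0,0)$ and $(\frac1d,0,\frac1d)$ lie in the same orbit. This gives $\nu\{0\}=\nu\{\frac1d\}$, and we are again in case 2. ∎

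Finally, Theorem 1.1 follows from Theorem 7.2, since every measure listed there other than Lebesgue measure is carried by the union of the boundary and the rational points. We also obtain the characterisation that motivated the problem in [11].

**Corollary 7.4.** *For $n\ge2$, the Lebesgue integral is the only faithful ergodic invariant state of the free $n$-generated MV-algebra.*
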